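\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,a4,parskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\qed}{\hfill$\Box$}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{The reducible fibres of elliptic K3 surfaces\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\textbf{Abstract.}\ We determine all ADE configurations of reducible fibres which an elliptic K3 surface can have over some field. Besides the complex ones there are exactly 99, all in characteristic at most 19. In characteristic 2 and in every characteristic $p\geq 11$ we also decide which complex configurations survive. This extends Sch\"utt's theorem on maximal singular fibres from one fibre to the whole configuration.
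\end{small}

\section{Introduction}

We study the reducible fibres of elliptic K3 surfaces
\[
\pi:X\to\PP^1
\]
with section over an algebraically closed field $k$ of characteristic $p>0$. Quasi-elliptic fibrations are excluded. Each reducible fibre determines a positive definite root lattice $A_n$, $D_n$ or $E_n$. Their sum $R$ is the \emph{configuration} of $X$, and $r$ denotes its rank. We abbreviate $A_{n_1-1}+\dots+A_{n_s-1}$ by $[n_1,\dots,n_s]$. For a partition $\nu$ we put $[m\nu]=[m\nu_1,\dots,m\nu_s]$, and $o(\nu)$ is the number of odd parts.

In characteristic 0 one has $r\leq 18$. After work of Miranda--Persson \cite{MP} and Shimada--Zhang \cite{SZ}, all configurations were listed by Shimada \cite{Shi1}. We call them \emph{complex}.

In characteristic $p$ the rank can reach 20. Nevertheless Sch\"utt \cite{Sch} proved that a single fibre never exceeds the complex maxima $I_{19}$ and $I_{14}^*$, and that these drop to $I_{18}$ and $I_{13}^*$ exactly when $p=2$. Sch\"utt and Schweizer found the surfaces with these fibres \cite{SS2} and studied larger Euler numbers \cite{SS1}. Whole configurations have been classified in rank 20 \cite{Ito1,Ito2,Shi2}, and on the supersingular surfaces of Artin invariant 1 for $p=2,3$ \cite{ES,Se}. Ito and Liedtke \cite{IL} treated the surfaces with a $p$-torsion section. Our main result has no such restrictions.

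\begin{Theorem}\label{Thm:all}
The configuration of an elliptic K3 surface in characteristic $p$ is either complex or listed for $p$ in Table \ref{T1}. Each of the 99 lattices in the table occurs in the stated characteristic, and none of them is complex.
\end{Theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|p{10.4cm}|c|}
\hline
$p$ & configurations & \\ \hline\hline
19 & $A_{18}+A_1$ & 1\\ \hline
17 & $A_{16}+A_2+A_1$ & 1\\ \hline
13 & $E_7+A_{12}$,\; $E_6+A_{12}+A_1$ & 2\\ \hline
11 & $E_8+A_{10}+A_1$,\; $E_7+A_{10}+A_2$,\; $2A_{10}$ & 3\\ \hline
7 & $E_7+E_6+A_6$,\; $E_8+2A_6$,\; $D_4+2A_6+A_2$,\; $D_{11}+A_6+A_2$,\; $E_6+A_{13}$,\; $E_6+2A_6$,\; $A_{13}+A_6+A_1$,\; $3A_6+A_1$ & 8\\ \hline
5 & $E_8+E_7+A_4$,\; $E_6+D_4+2A_4$,\; $E_6+D_9+A_4$,\; $E_8+A_9+A_2$,\; $E_8+2A_4+A_2$,\; $E_7+A_9+A_4$,\; $E_7+3A_4$,\; $D_4+A_9+A_4+A_1$,\; $D_4+3A_4+A_1$,\; $D_{14}+A_4+A_1$,\; $D_9+A_9+A_1$,\; $D_9+2A_4+A_1$,\; $A_{14}+A_4+A_2$,\; $A_9+2A_4+A_2$,\; $4A_4+A_2$ & 15\\ \hline
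3 & $[18,3]$,\; $[15,6]$,\; $[9,9,3]$,\; $[9,6,6]$ & 4\\
 & $D_{3n+4}+[3\nu]$,\; $\nu\vdash 6-n$, at least three of $n,\nu_1,\dots,\nu_s$ prime to 3 & 16\\
 & $E_6+D_{3n+4}+[3\nu]$,\; $\nu\vdash 3-n$,\; $0\le n\le 3$ & 7\\
 & $E_7+D_{3n+4}+[3\nu]$,\; $\nu\vdash 3-n$,\; $0\le n\le 2$,\; $\nu\neq(3)$ & 5\\ \hline
2 & $[2\nu]$ for $\nu=(9,1^3)$, $(5^2,1^2)$, $(3^4)$, $(8,1^4)$, $(7,2,1^3)$, $(6,3,1^3)$, $(5,4,1^3)$, $(5,3,2,1^2)$, $(3^3,2,1)$, $(7,1^5)$, $(6,2,1^4)$, $(5,3,1^4)$, $(5,2^2,1^3)$, $(6,1^6)$, $(5,2,1^5)$, $(5,1^7)$ & 16\\
 & $D_4+[4\nu]$ and $D_5+[4\nu]$,\; $\nu\vdash 4$ & 10\\
 & $E_6+[2\nu]$,\; $\nu\vdash 8$,\; $o(\nu)\neq 2$,\; $\nu\neq(8),(4,4)$ & 11\\ \hline
\end{tabular}
\caption{The exceptional configurations}\label{T1}
\end{table}

We call these 99 lattices \emph{exceptional}. The thirteen of rank 20 are those of \cite[Table E]{Shi2}.

Complex configurations may also be lost in characteristic $p$. For an even lattice $L$ and a prime $\ell$, let $w_\ell(L)$ be the largest number of hyperbolic planes $U$ which split off $L\otimes\Z_\ell$. By Hensel's lemma it can be read off from the quadratic form $x^2/2$ on $L/\ell L$. An even overlattice $L\supset R$ of finite index is \emph{admissible} if all its roots lie in $R$. We say that $R$ is \emph{$p$-split} if $r\le 18$ and some admissible $L$ satisfies
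\[
w_p(L)\geq r-9\quad\text{and}\quad w_\ell(L)\geq r-10\ \text{ for all }\ell.
\]
We will see that these are exactly the configurations of ordinary surfaces, and that they are complex.

\begin{Theorem}\label{Thm:2}
A root lattice occurs in characteristic 2 if and only if it is 2-split or appears in Table \ref{T2}.
\end{Theorem}

Sch\"utt's upper bounds are a special case. Indeed no summand in Table \ref{T1} has rank above 18, while $A_{18}$ and $D_{18}$ have $w_2=8$ and no proper even overlattice.

Let $l$ be the minimal number of generators of the $p$-part of $R^*/R$. For $p\geq5$ this is the number of summands $A_{n-1}$ with $p\mid n$. To \emph{cut} such a summand is to replace it by $[a,n-a]$ with $p\nmid a$.

\begin{Theorem}\label{Thm:large}
Let $R$ be complex and $p\geq 5$.
\begin{enumerate}
\item[(a)] If $r+l\geq 19$, then $R$ occurs in characteristic $p$ if and only if $p=5$ and $R$ is $2A_9$, $A_9+2A_4$ or $4A_4$.
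\item[(b)] If $r+l\leq 18$, then $R$ occurs, except possibly when $r+l=18$ and $R$ arises from an exceptional configuration for $p$ by cutting one or two summands.
\item[(c)] For $p\geq 11$ the lattices in (b) which do not occur are exactly the following:
\[
\begin{array}{ll}
p=17: & A_{12}+A_3+A_2+A_1;\\
p=13: & E_7+A_8+A_3,\;\; E_6+A_{10}+2A_1,\;\; E_6+A_7+A_4+A_1;\\
p=11: & E_8+A_8+2A_1,\;\; E_8+A_7+A_2+A_1,\;\; E_8+A_5+A_4+A_1,\\
 & E_7+A_7+2A_2,\;\; E_7+A_6+A_3+A_2,\\
 & A_9+A_7+A_2,\;\; A_9+A_6+A_3,\;\; A_6+A_5+A_4+A_3.
\end{array}
\]
\end{enumerate}
\end{Theorem}

Thus the classification is complete for $p=2$ and for each $p\geq 11$. For $p=3,5,7$ we find all new configurations, but not all lost ones. What remains open are the cuts in (b) for $p=5,7$, and the complex configurations which are not 3-split for $p=3$. The latter all have $r+l\geq 18$.

The proofs start from lattice theory, which reduces everything to non-ordinary surfaces with $r+l$ large. As in \cite{PS,SS1,SS2}, a count of zeroes of a differential then forces the $j$-invariant to be a $p$-th power. Such surfaces can be listed with Tate's algorithm \cite[IV.9]{Si}.

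Sections \ref{s:lattice} and \ref{s:ord} contain the lattice arguments and the ordinary case. We then prove Theorem \ref{Thm:all} separately for $p\geq5$, $p=3$ and $p=2$, the last case together with Theorem \ref{Thm:2}. The final section deduces Theorem \ref{Thm:large}.

\section{Lattice conditions}\label{s:lattice}

The fibre and the zero section give $NS(X)=U\oplus W(-1)$. The positive definite lattice $W$ is the \emph{frame}, and its roots span $R$. The primitive closure $L$ of $R$ in $W$ is admissible, and $L/R$ is the torsion of the Mordell--Weil group. Conversely, every such decomposition of $NS(X)$ comes, up to isometry, from an elliptic or quasi-elliptic fibration \cite[\S2]{Shi2}. The latter needs $p\leq3$ and $\rho(X)=22$. We also use that either $X$ has finite height $h$ and $\rho(X)\leq 22-2h$, or $\rho(X)=22$ (\cite{Ar1}, and \cite{KM} for $p=2$).

We need two facts on lattices \cite{Kn}. Witt's theorem says that an isometry between primitive sublattices of an even unimodular $\Z_\ell$-lattice extends to the whole lattice. The local--global principle says that a lattice which embeds into $N$ over $\mathbb R$, and primitively over every $\Z_\ell$, embeds primitively into some lattice in the genus of $N$.

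\begin{Lemma}\label{Lem:w}
An even lattice $L$ of rank $r$ embeds primitively into $U^n$ over $\Z_\ell$ if and only if $w_\ell(L)\geq r-n$.
\end{Lemma}

\emph{Proof:} Choose a bilinear form $\beta$ with $\beta(x,x)=x^2/2$. Then $x\mapsto(x,\beta(x,\cdot))$ embeds any even lattice of rank $m$ primitively into $U^m$. Hence $L=U^w\oplus L'$ embeds primitively into $U^{r-w}$. Conversely, let $L\subset U^n$ be primitive with $n<r$. By Witt's theorem we can move $L^\perp$ into $U^{2n-r}$. Then $L\supset U^{r-n}$. \qed

By \cite[\S7]{Shi1}, $R$ is complex if and only if $L(-1)$ embeds primitively into $U^2\oplus E_8(-1)^2$ for some admissible $L$. In particular, subdiagrams of complex configurations are complex. By the lemma, the embedding exists if and only if
\begin{equation}\label{eq:complex}
r\leq 18\quad\text{and}\quad w_\ell(L)\geq r-10\ \text{ for all }\ell .
\end{equation}
Our basic invariant is
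\[
\kappa=24-r-l .
\]
The unimodular Jordan component of $L\otimes\Z_p$ has rank at least $r-l$. A non-degenerate quadratic form over $\mathbb F_p$ in three variables is isotropic. Therefore
\begin{equation}\label{eq:w}
w_p(L)\geq \tfrac12(r-l)-1=r-13+\tfrac12\kappa .
\end{equation}

\begin{Lemma}\label{Lem:ss}
If $\rho(X)=22$, then $w_p(W)\leq 8$. If moreover $p$ is odd and $\sigma$ is the Artin invariant, then $W\otimes\Z_p=W_0\oplus W_1(p)$, where $W_0,W_1$ are unimodular of ranks $20-2\sigma$ and $2\sigma$, and neither is a sum of hyperbolic planes.
\end{Lemma}

\emph{Proof:} The lattice $W$ is $p$-elementary of determinant $p^{2\sigma}$, see \cite[\S2]{Shi2}. So it is hyperbolic over $\Q_\ell$ for all $\ell\neq p$. Since $8\nmid 20$, Hilbert reciprocity shows that it is not hyperbolic over $\Q_p$. As the discriminant is a square, the anisotropic kernel over $\Q_p$ has dimension 4. Both claims follow. \qed

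\begin{Proposition}\label{Prop:kappa}
Let $R$ occur in characteristic $p$. If $\kappa\geq5$, then $R$ is complex. If $\kappa\geq 7$, then $R$ is $p$-split.
\end{Proposition}

\emph{Proof:} For $\ell\neq p$, the lattice $NS(X)\otimes\Z_\ell$ is primitive in $H^2(X,\Z_\ell(1))\cong U^{11}$. Hence $w_\ell(L)\geq r-10$. By (\ref{eq:w}), $\kappa\geq5$ gives $w_p(L)\geq r-10$, and $\kappa\geq7$ gives $w_p(L)\geq r-9$. Finally, $r\geq19$ would give $\rho(X)=22$ and $w_p(W)\geq9$, against Lemma \ref{Lem:ss}. \qed

The next lemma will show that certain lattices are not complex. For odd $p$, let $\delta(R)$ be the product of those determinants of summands of $R$ which are prime to $p$. If $p=3$, we include a factor $-1$ for each summand $E_6$.

\begin{Lemma}\label{Lem:not}
Let $p$ be odd. If $\kappa=4$, the unimodular component of $R\otimes\Z_p$ is hyperbolic if and only if $\delta(R)$ is a square mod $p$. If $R$ is complex and has a summand $D_n$ or $E_n$ of determinant prime to $p$, then either $\kappa\geq5$, or $\kappa=4$ and $\delta(R)$ is a square mod $p$.
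\end{Lemma}

\emph{Proof:} We obtain the unimodular component $R_0$ by replacing $A_{n-1}$ by $A_{n-2}$ if $p\mid n$, and $E_6$ by $D_5$ if $p=3$. For $\kappa=4$ it has rank $20-2l$, and $(-1)^l\det R_0\equiv\delta(R)$ mod $p$. This gives the first claim. In characteristic 0, torsion sections inject into the component group of each additive fibre. So under the second hypothesis $L\otimes\Z_p=R\otimes\Z_p$. Now (\ref{eq:complex}) asks for $r-10$ hyperbolic planes in $R_0$, which has rank $2r-24+\kappa$. \qed

To compute $\kappa$ on a surface, let $v$ be the vanishing order of the discriminant $\Delta$ at a fibre $F$. Let $r_F,l_F$ be the contributions of $F$ to $r,l$. Then
\[
\kappa=\sum_F\kappa_F,\qquad \kappa_F=v-r_F-l_F .
\]
For $F=I_n$ we have $\kappa_F=0$ if $p\mid n$, and $\kappa_F=1$ otherwise. Additive fibres have $\kappa_F=2$ if $p\geq5$. They have $\kappa_F\geq2$ if $p=2,3$, by the bounds for wild ramification in \cite[\S5]{SS2}.

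\section{Ordinary case}\label{s:ord}

\begin{Proposition}\label{Prop:ord}
A root lattice is the configuration of an ordinary elliptic K3 surface in characteristic $p$ if and only if it is $p$-split.
\end{Proposition}

For the existence we reduce a singular K3 surface. The use of Shioda--Inose structures to obtain good reduction is due to Matsumoto \cite{Ma}.

\emph{Proof:} Let $X$ be ordinary. Its canonical lift has the same N\'eron--Severi lattice \cite[Prop.~1.8]{Ny}, so $L$ satisfies (\ref{eq:complex}). By \cite[Thm.~C]{Ta}, the group $H^2(\Z_p(1))$ of the geometric generic fibre is $H^0(1)\oplus H^1\oplus H^2(-1)$, with $H^i$ unramified of ranks $1,20,1$. The action of inertia shows that the outer summands are isotropic and orthogonal to $H^1$, and that $H^1$ contains the divisor classes. Hence $L(-1)\otimes\Z_p$ is primitive in the complement of $U^2$ in $U^{11}$. By Lemma \ref{Lem:w}, $w_p(L)\geq r-9$.

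Conversely, let $R$ be $p$-split by means of $L$. Embed $L(-1)$ primitively into $\Lambda=U^2\oplus E_8(-1)^2$, with complement $T$. By Lemma \ref{Lem:w} and Witt's theorem, $T\otimes\Z_p$ contains $U$. Weak approximation gives a primitive positive definite $T_0\subset T$ of rank 2 with two properties: $T_0\otimes\Z_p\cong U$, and $T_0$ is orthogonal to no root of $\Lambda$ outside $L(-1)$. (The second condition is open and dense among positive real planes in $T\otimes\mathbb R$.) The singular K3 surface $Y$ with transcendental lattice $T_0$ thus has a frame $W$ with root lattice $R$, rank 18 and $w_p(W)=9$.

By \cite{SI,In}, $Y$ has the equation
\[
y^2=x^3-3\alpha t^4x+t^5(t^2-2\beta t+1),\qquad
\alpha^3=\tfrac{j_1j_2}{1728^2},\quad \beta^2=\left(1-\tfrac{j_1}{1728}\right)\left(1-\tfrac{j_2}{1728}\right).
\]
Here $j_1,j_2$ belong to elliptic curves with complex multiplication by orders in $\Q(\sqrt{-\det T_0})$, so they are algebraic integers. Fix a place above $p$. If $p\geq5$, the equation reduces to a minimal one. If $p\leq3$, then $j_1,j_2$ are units, since $p$ splits in the CM field. By Hensel's lemma we can then write $Y$ integrally as
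\[
y^2+txy=x^3+t^5(at^2+bt+a),\qquad a^2=\tfrac1{j_1j_2},\quad b+432b^2=\tfrac{1728-j_1-j_2}{j_1j_2}.
\]
The reduction has discriminant $-t^{11}(at^2+bt+a)$ with $a\ne0$, so it is again minimal. By simultaneous resolution \cite{Ar2}, $Y$ specializes to a K3 surface $X$ after a finite extension.

The embedding $NS(Y)\subset NS(X)$ and Lemma \ref{Lem:ss} exclude $\rho(X)=22$. Hence $\rho(X)=20$, and $X$ is ordinary. The index of the embedding is a power of $p$, while $p\nmid\det NS(Y)$. So $NS(X)=U\oplus W(-1)$, and $R$ occurs on $X$. \qed

Frobenius acts on $H^2(X,\mathcal O_X)=H^1(\PP^1,\mathcal O(-2))$ by $t^{-1}\mapsto H(t)\,t^{-p}$, where $H$ is the Hasse invariant of the fibres. Thus $X$ is ordinary if and only if $t^{p-1}$ has a non-zero coefficient in $H$.

\section{Proof of Theorem \ref{Thm:all} in characteristic $p\geq5$}

\begin{Proposition}\label{Prop:5}
For $p\geq5$, the configurations with $\kappa\leq5$ which occur are those of Table \ref{T1} and, if $p=5$, also $2A_9$, $A_9+2A_4$ and $4A_4$.
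\end{Proposition}

\emph{Proof:} Write $y^2=x^3-3fx+2g$ and $\Delta=f^3-g^2$, with a smooth fibre at $\infty$. The polynomial $\Theta=3f'g-2fg'$ has degree at most 18. It vanishes at each fibre to order at least $v-\kappa_F$. For $I_n$ and $I_n^*$ with $n>0$ this follows from $f^2\Theta=g\Delta'-2g'\Delta$. For the other singular types it follows from $\ord\Theta\geq\ord f+\ord g-1$. Since $24-\kappa\geq19$, we get $\Theta=0$. Thus $j=J^p$ for some $J\in k(t)$.

Now $\kappa$ is twice the number of additive fibres, so there are at most two of them. For constant $j$ they would contribute at most 20 to the Euler number. So $J$ has degree $d\geq1$ with $pd\leq24$. Hence $d\le4$, and $J$ is separable and tame. At a point of order $e$ above $j=0,1728,\infty$ we have respectively $v\equiv 2pe,\,3e,\,pe$ mod 6. The following table lists the orders compatible with at most two additive fibres. It also gives the sum $m$ of the least values of $v$.
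\[
\begin{array}{c|c|c|c|l}
d & j=0 & j=1728 & \text{possible poles} & (p,m)\text{ with }m\le24\\ \hline
1 & (1) & (1) & (1) & (5,12),(7,12),(11,18),\\
 & & & & (13,18),(17,24),(19,24)\\
2 & (2) & (2) & (1,1) & (5,12),(7,18),(11,24)\\
2 & (1,1) & (2) & (2),(1,1) & (5,18),(7,18)\\
3 & (3) & (2,1),(3) & (2,1),(1^3) & (5,18),(7,24)\\
4 & (3,1),(4) & (2,2),(4) & (3,1),(2,1^2),(1^4) & (5,24)\\
4 & (2,2) & (2,2),(4) & (2,2),(2,1^2),(1^4) & (5,24)
\end{array}
\]
Besides the Hurwitz formula, we used one remark for $d=4$. If two of the three fibres of $J$ are cut out by squares, then the third is cut out by a product of two coprime quadrics, so its orders are at most 2. All listed pole orders are realized, with the first entries above $0$ and $1728$. They exist over $\mathbb C$, and covers of degree less than $p$ with general branch points have good reduction.

Quadratic twisting raises $v$ by 6 at any chosen set of points, subject only to the total being divisible by 12. So we have to choose $(24-m)/6$ points, keeping at most two additive fibres. For instance, the second row with $p=5$ starts from $II,I_5,I_5$. One point must be that of the fibre $II$. The other is a smooth point or a pole, giving $E_6+D_4+2A_4$ or $E_6+D_9+A_4$. In this way the first five rows give the 30 entries of Table \ref{T1}. The last row gives the three further lattices. \qed

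These three are complex \cite[\S2.2]{Shi1}. Among the 30 entries, eight have $r\leq18$. One is $4A_4+A_2$, of rank 18, which is absent from the lists in \cite[\S2.2]{Shi1}. The other seven have $\kappa=4$ and a summand $D_n$ or $E_n$. Their $\delta$ is 3 or 12 if $p=7$, and 3, 8 or 12 if $p=5$. By Lemma \ref{Lem:not} they are not complex. With Proposition \ref{Prop:kappa}, this proves Theorem \ref{Thm:all} for $p\geq5$.

\section{Proof of Theorem \ref{Thm:all} in characteristic 3}

By Propositions \ref{Prop:kappa} and \ref{Prop:ord}, we may assume that $X$ is not ordinary and $\kappa\leq4$. So there are at most two additive fibres. We have
\[
y^2=x^3+a_2x^2+a_4x+a_6,\qquad \Delta=-a_2^3a_6+a_2^2a_4^2-a_4^3,
\]
\[
\Delta'=-a_2^3a_6'-a_2a_4(a_2a_4)'.
\]
The Hasse invariant $a_2$ has no $t^2$ term, in any coordinate. Hence it has four simple zeroes, or we can normalize it to $t^3$, $t^4$ or $0$. If $a_2=0$, then $j=0$. All singular fibres are then additive with $r_F+l_F\leq8$, so $\kappa\geq8$. Thus $a_2\neq0$.

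The form $\omega=d\Delta/\Delta$ has simple poles exactly at the fibres with $3\nmid v$. If a simple zero of $a_2$ carries a smooth fibre, then $\omega$ has a simple zero there. Suppose that $a_2$ has four simple zeroes, $a\leq2$ of which carry additive fibres. Then $\omega\neq0$ has at least $6-a$ poles. This gives $\kappa\geq6$, a contradiction. So $a_2=t^3$ or $t^4$.

We claim that $\omega=0$. Otherwise $\omega$ has a pole away from 0, so the fibre $F$ at 0 has $\kappa_F\leq3$. If $i=\ord_0a_4\leq2$, then $v=3i$ and $\ord_0\Delta'\geq3i+3$. If $i\geq3$, then $v\geq9$, and $F$ must have type $IV^*$, $III^*$ or $II^*$. After a translation $t^4\mid a_6$. Since $v\leq11$, this forces $\ord_0a_4=3$, so $v=9$ and $\ord_0\Delta'\geq12$. In both cases $\ord_0\omega\geq3$. So $\omega$ has at least five poles, against $\kappa\leq4$. Hence $\Delta$ is a cube.

\subsection{The case $a_2=t^3$}

The fibre at the simple zero $\infty$ is additive, so $\deg a_4\leq7$. A translation achieves $\deg a_4\leq2$. Then $\Delta'=0$ reads $t^3a_6'=-a_4a_4'$, so $a_4=c$ or $a_4=ct^2$. In the second case $c\neq0$ gives type $II$ with $v=6$ at 0, which is excluded. Thus
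\[
y^2=x^3+t^3x^2+cx+P^3,\qquad \Delta=-D^3,\qquad D=c-c^{2/3}t^2+t^3P,
\]
with $\deg P\leq4$. The fibre at $\infty$ has type $II$ with $\kappa_F=3$ if $\deg D=7$. It has type $I_{3n}^*$ if $\deg D=6-n$ with $n\geq0$. Let $\nu$ list the multiplicities of the non-zero roots of $D$.

Let $c\neq0$. The fibre at 0 is smooth. Up to a scalar, $D$ is any polynomial of degree at most 7 such that $D(0)\neq0$ and $dD/D$ has a simple zero at 0. This requires $dD/D$ to have at least three poles. Conversely, a logarithmic form with $N\geq3$ general poles and given residues $\pm1$ has a simple zero. This is clear for $N=3$. It follows for larger $N$ by letting two poles of equal residue merge. We obtain exactly
\begin{enumerate}
\item[(i)] $[3\nu]$ with $\nu\vdash7$ and at least two parts prime to 3,
\item[(ii)] $D_{3n+4}+[3\nu]$ with $\nu\vdash6-n$ and at least three of $n,\nu_1,\dots,\nu_s$ prime to 3.
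\end{enumerate}

Let $c=0$. The fibres at 0 and $\infty$ are additive, so both have $\kappa_F=2$. Hence $P=p_0+p_1t+\dots$ has $p_0\neq0$ and degree $3-n$. Put $\lambda^3=p_0^2$ and translate $x\mapsto x-P-\lambda t$. Then $\ord_0a_4=3$ and $a_6=2p_0(p_1+\lambda)t^4+\dots$. So the fibre at 0 is $III^*$ if $p_1^3=-p_0^2$, and $IV^*$ otherwise. After scaling $P$, the equality can be reached exactly when $p_1\neq0$. We obtain
\begin{enumerate}
\item[(iii)] $E_6+D_{3n+4}+[3\nu]$ with $\nu\vdash3-n$, and the same with $E_7$ if $\nu$ has a part prime to 3.
\end{enumerate}

\subsection{The case $a_2=t^4$}

We may assume $\deg a_4\leq3$. Then $\Delta'=0$ reads $t^5a_6'=-a_4(a_4+ta_4')$. This gives
\[
a_4=t^2(c+dt),\qquad a_6=2cdt+d^2t^2+P^3 .
\]
If $d\neq0$, the fibre at 0 is $II$ with $v=6$ or $IV$ with $v=9$. If $c=d=0$, it is $IV^*$ with $v=12$. All of these have $\kappa_F\geq5$. So $d=0\neq c$, and
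\[
\Delta=-t^6D^3,\qquad D=c+t^2(P-c^{2/3}).
\]
Let $\nu\vdash6$ list the multiplicities of $D$ as a sextic form. If $P(0)=0$, the fibre at 0 is $I_0^*$ and $dD/D$ has a simple zero. This is covered by (ii). Otherwise the fibre is $IV$, and $R=A_2+[3\nu]$. This is covered by (i), unless $\nu=(6)$ or $(3,3)$. Both of these occur, by taking a cube for $D$.

Altogether we have found (ii), (iii) and $[3\nu]$ for all $\nu\vdash7$ except $(7)$ and $(4,3)$. In (ii) we have $\kappa=2$. In (iii) we have $\kappa=4$ and $\delta\equiv-1$ mod 3. By Lemma \ref{Lem:not}, neither kind is complex. The lattices $[18,3]$ and $[15,6]$ have rank 19. By \cite[\S2.2]{Shi1}, $[9,9,3]$ and $[9,6,6]$ are not complex, while $[15,3,3]$ and $[12,6,3]$ are. All remaining $[3\nu]$ are subdiagrams of the last two. This proves Theorem \ref{Thm:all} for $p=3$.

\section{Proof of Theorems \ref{Thm:all} and \ref{Thm:2} in characteristic 2}

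In view of Propositions \ref{Prop:kappa} and \ref{Prop:ord}, Theorem \ref{Thm:2} is a consequence of the following

\begin{Proposition}\label{Prop:2}
The configurations with $\kappa\leq6$ of non-ordinary elliptic K3 surfaces in characteristic 2 are exactly those of Table \ref{T2}.
\end{Proposition}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|c|l|c|}
\hline
row & $R$ & $|\nu|$ & condition & $\kappa$\\ \hline\hline
1 & $[2\nu]$ & 12 & $o(\nu)\geq4$,\; $\nu\neq(7,3,1^2),(5,3^2,1),(4,3^2,1^2)$ & 0\\
2 & $D_4+[2\nu]$, $D_5+[2\nu]$ & 8 & $o(\nu)\neq2$ & 2\\
3 & $E_6+[2\nu]$ & 8 & $o(\nu)\neq2$,\; $\nu\neq(8),(4,4)$ & 2\\
4 & $D_6+[2\nu]$ & 6 & $o(\nu)\neq0$ & 4\\
5 & $D_7+[2\nu]$ & 6 & $o(\nu)\neq2$ & 4\\
6 & $A_1+[2\nu]$ & 8 & $o(\nu)\neq0$ & 6\\
7 & $D_{2m}+[2\nu]$ & $8-m$ & $2\leq m\leq8$ & 6\\
8 & $E_7+[2\nu]$ & 5 & & 6\\
9 & $R_1+R_2+R_3$ & & $R_i\in\{D_4,D_5,E_6\}$ & 6\\ \hline
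\end{tabular}
\caption{Non-ordinary configurations with $\kappa\le6$ in characteristic 2}\label{T2}
\end{table}

We use the general Weierstrass equation, with $\deg a_i\leq2i$ and
\[
\Delta=a_1^4(a_1^2a_6+a_1a_3a_4+a_2a_3^2+a_4^2)+a_1^3a_3^3+a_3^4 .
\]
The Hasse invariant $a_1$ has no linear term. So we can take $a_1=0$ or $a_1=t^2$. These are two of the three cases of \cite[\S4]{Sch}, whose normalizations we follow.

\subsection{The case $a_1=0$}

Here $\Delta=a_3^4$. At a zero of $a_3$ of order $m$ the fibre is additive with $v=4m$. Translations do not change $a_3$. Hence Tate's algorithm gives a reduced fibre if $m=1$. It allows $I_n^*$ only for $n\leq2m-3$, and $III^*,II^*$ only for $m\geq3$. So $\kappa_F\geq2$ for $m=1$, and $\kappa_F\geq2m-2$ for $m\geq2$. Thus $\kappa_F\geq m$, with equality only for $m=2$ and types $I_0^*,I_1^*,IV^*$. Since $\sum m=6$, we are in row 9.

Conversely, take $y^2+f^2y=x^3+f^2gx+f^3h$ with $f$ a separable cubic. The values of the quadric $g$ and the cubic $h$ at the zeroes of $f$ are arbitrary. The fibre at such a zero is $I_0^*$ if $h\neq0$, it is $I_1^*$ if $h=0\neq g$, and $IV^*$ if $g=h=0$.

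\subsection{The case $a_1=t^2$}

All fibres away from 0 are semi-stable. We first show that $\Delta$ is a square. We have
\[
\Delta=(t^4a_4+a_3^2)^2+t^{12}a_6+t^{10}a_3a_4+t^8a_2a_3^2+t^6a_3^3 .
\]
For the fibre $F$ at 0, put $e=r_F+l_F$ and use the coordinates from Tate's algorithm. Then $e=0$ for $I_0,II$. For $III,IV$ we have $e=2$ and $t\mid a_3$. For a non-reduced fibre, $e=6+2i$ with $i\geq0$, and $a_2,a_3,a_4,a_6$ vanish to orders at least $1,\,i+2,\,i+2,\,2i+3$. In each case the last four terms of $\Delta$ vanish to order at least $e+6$. This number is even, so $\ord_0\Delta'\geq e+6$. If $d\Delta/\Delta\neq0$, this form therefore has at least $2+(e+6-v)=8-\kappa_F$ poles away from 0. They are fibres $I_n$ with odd $n$, so $\kappa\geq8$. Hence $\Delta$ is a square. (So $X$ has a 2-torsion section; compare the families in \cite[\S5]{IL}.)

Now translate $x$ so that $a_3=at+b$. The coefficient of $t^7$ in $\Delta$ is $ab^2$. For $b=0$, that of $t^9$ is $a^3$. So $a=0$.

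We shall repeatedly consider polynomials
\begin{equation}\label{eq:poly}
\prod_i(1+x_it)^{\nu_i}=1+p_1t+p_2t^2+p_3t^3+\dots
\end{equation}
with distinct $x_i\in k$, where $x_i=0$ stands for a zero at $\infty$. Summing over the odd $\nu_i$, we have $p_1=\sum x_i$ and $dp_2=\sum(p_1+x_i)\,dx_i$. Thus $dp_1$ and $dp_2$ are independent whenever $o(\nu)\geq2$.

\textbf{Let $b\neq0$.} The fibre at 0 is smooth, and $\sqrt\Delta=b^2+b^{3/2}t^3+O(t^4)$. By the choice of $b,a_2,a_6$, this is up to a scalar any polynomial (\ref{eq:poly}) with $\nu\vdash12$ and $p_1=p_2=0\neq p_3$. Its logarithmic derivative has a double zero, so $o(\nu)\geq4$.

Suppose $o(\nu)=4$. Then $p_3\neq0$ follows from $p_1=p_2=0$, because the logarithmic derivative has only two zeroes. A common translation of the $x_i$ preserves the conditions. So $p_1=0$ lets us place the odd parts at $0,u,u',u+u'$. Then
\[
p_2=u^2+uu'+u'^2+\Big(\sum_{\nu_i\equiv2,3\ (4)}x_i\Big)^2 .
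\]
If some $\nu_i\equiv2$ mod 4, we solve $p_2=0$ for $x_i$. Because of the term $uu'$, the solution is in general distinct from the other points. Otherwise 0, 2 or 4 parts are congruent to 3 mod 4. For 0 or 4 parts we take $u'/u$ to be a primitive cube root of unity. For two parts, placed at $0$ and $u$, we get $p_2=u'(u+u')\neq0$. This gives the three exclusions of row 1.

If $o(\nu)\geq6$, repeatedly merging two parts 1 leads to a partition with $o=4$ and a part 2. This is realized, and we can split the parts again. Indeed, by the independence of $dp_1,dp_2$, the locus $p_1=p_2=0$ is smooth of codimension 2 near that point, and the same holds inside each diagonal $x_i=x_j$. This proves row 1.

\textbf{Let $b=0$.} Then $a_6$ is a square, and we can transform to
\[
y^2+t^2xy=x^3+(\alpha t+\beta t^3)x^2+t^mP\,x,\qquad \Delta=t^{8+2m}P^2,
\]
with $P(0)\neq0$ and $0\le m\le 8$. The fibres away from 0 give $[2\nu]$ with $\nu\vdash8-m$. For $m=0,2$ we scale $t$ so that $P$ has the form (\ref{eq:poly}). Note that $p_1\neq0$ is then possible exactly if $o(\nu)\neq0$, and $p_1=0$ exactly if $o(\nu)\neq2$.

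If $m=0$, substitute $x\mapsto x+1$, $y\mapsto y+x+\sqrt{p_2}\,t$. This gives $a_2=\alpha t+t^2+\beta t^3$, $a_3=t^2$ and
\[
a_4=p_1t+(p_2+1)t^2+\dots,\qquad a_6=(\alpha+p_1)t+\gamma t^3+\dots,
\]
where $\gamma=\beta+p_3+\sqrt{p_2}$. For $\alpha\neq p_1$ the type is $II$, and $\kappa=8$. For $\alpha=p_1\neq0$ it is $III$, which is row 6. For $\alpha=p_1=0$ it is $I_0^*$ if $\gamma\neq0$. If also $\gamma=0$, it is $I_1^*$ for $p_2\neq1$ and $IV^*$ for $p_2=1$. Scaling the $x_i$, we obtain row 2, and we obtain $IV^*$ whenever $p_1=0\neq p_2$ can be achieved. This holds for $o(\nu)\geq4$ by independence. For $o(\nu)=0$ it holds exactly if some part is 2 mod 4. This is row 3.

If $m=1$, the type is $III$, and $\kappa=8$.

If $m=2$ and $\alpha=0$, substitute $x\mapsto x+t$. Then $a_2=t+\dots$, $a_3=t^3$, $a_4=p_1t^3+\dots$ and $t^4\mid a_6$. The type is $I_2^*$ if $p_1\neq0$, and $I_3^*$ otherwise. These are rows 4 and 5.

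If $m\geq2$ and $\alpha\neq0$, the type is $I_{2m-4}^*$. If $m=3$ and $\alpha=0$, it is $III^*$. These are rows 7 and 8. For $m\geq4$ and $\alpha=0$ the equation is not minimal. This proves Proposition \ref{Prop:2} and Theorem \ref{Thm:2}.

\subsection{Comparison with characteristic 0}

For Theorem \ref{Thm:all} it remains to find the complex lattices in rows 1 to 5. Whenever we call a lattice of rank 18 complex, we refer to \cite[\S2.2]{Shi1}. If $L/R$ has 2-rank $g$, then the 2-part of $L^*/L$ needs at least $l-2g$ generators. So (\ref{eq:complex}) requires $\kappa+2g\geq4$.

A complex surface in row 1 is therefore semi-stable with full 2-torsion. It has the form $y^2=x(x-f)(x-h)$ with coprime quartics $f,h$, so all $\nu_i\leq4$. Also $r\leq18$ means that $\nu$ has at least six parts. The partitions in row 1 violating one of these conditions are the sixteen of Table \ref{T1}. All others refine one of $(4^2,1^4)$, $(4,3,2,1^3)$, $(3^3,1^3)$, $(3^2,2^2,1^2)$. For these four, $[2\nu]$ is complex.

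Rows 2 and 3 need a 2-torsion section. This is incompatible with $IV^*$, so row 3 contains no complex lattice. In row 2, write $y^2=x(x^2+tfx+t^2h)$ with $I_0^*$ or $I_1^*$ at $t=0$. Here $f$ is a cubic, $h$ is a sextic and $h(0)\neq0$. Suppose $o(\nu)=0$. Then there is no other additive fibre, and $h$ is a square. Away from 0, the factors $f\pm2\sqrt h$ of $\Delta$ are coprime cubics, so they only give fibres $I_n$ with $n\leq3$. All of $[2\nu]$ must come from $h$, which contradicts $|\nu|=8$. If $o(\nu)\geq4$, then $R$ is a subdiagram of $D_5+A_9+A_3+A_1$ or $D_5+2A_5+A_3$. Both are complex.

Rows 4 and 5 consist of subdiagrams of the complex configuration $D_7+A_{11}$. This completes the proof of Theorem \ref{Thm:all}.

\section{Application to complex configurations}

We now prove Theorem \ref{Thm:large}. Part (a) follows from Proposition \ref{Prop:5}.

For (b), let $L$ satisfy (\ref{eq:complex}). By Proposition \ref{Prop:ord} we may assume $w_p(L)<r-9$. Then (\ref{eq:w}) gives $r+l=18$. Moreover $p\nmid[L:R]$: the $p$-part of $R^*/R$ is elementary, so otherwise the unimodular component of $L\otimes\Z_p$ would have rank at least $r-l+2$. Thus $L\otimes\Z_p=R_0\oplus R_1(p)$, with $R_0,R_1$ unimodular of ranks $18-2l$ and $l$, and $R_0$ not hyperbolic.

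Take a supersingular K3 surface of Artin invariant $l+1\leq4$, see \cite[\S2]{Shi2}. Its N\'eron--Severi lattice splits off $U$, and every lattice in the genus of one frame is again a frame \cite[\S1.13]{Ni}. By Lemmas \ref{Lem:w} and \ref{Lem:ss}, $L$ embeds primitively into a frame everywhere locally. So it embeds primitively into some frame $W$. Let $R'$ be the root lattice of $W$, with invariants $r',l'$. Then $R=R'\cap(R\otimes\Q)$ is a subdiagram of $R'$, and $r'-l'\leq\operatorname{rk}W_0=r-l$.

If $R'=R$, we are done. Otherwise note that deleting a vertex lowers $l'$ by at most one, and does so only by cutting a summand. Hence $R$ arises from $R'$ by $r'-r$ cuts. So $R'$ has $\kappa=6-2(r'-r)\leq4$ and the same unimodular component $R_0$. By Lemma \ref{Lem:not}, it is none of the three complex lattices in Proposition \ref{Prop:5}. Thus $R'$ is exceptional. As its $\kappa$ is at least 2, there are at most two cuts. This proves (b).

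For (c), the cuts to be examined have rank 18 and the form
\[
R=[a,p-a]+S,
\]
with $S$ as in Table \ref{T3}. In the last five rows, $S$ is the second cut summand of $2A_{10}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|ccccccccc|}
\hline
$p$ & $S$ & $a=1$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\ \hline\hline
19 & $A_1$ & t & g & t & i & t & g & i & g & i\\
17 & $A_2+A_1$ & t & t & t & -- & i & g & i & i & \\
13 & $E_7$ & i & g & t & -- & g & i & & & \\
13 & $E_6+A_1$ & t & -- & i & i & -- & i & & & \\
11 & $E_8+A_1$ & i & -- & -- & g & -- & & & & \\
11 & $E_7+A_2$ & t & i & -- & -- & i & & & & \\ \hline
11 & $A_9$ & t & i & -- & -- & t & & & & \\
11 & $A_8+A_1$ & & t & i & g & i & & & & \\
11 & $A_7+A_2$ & & & t & i & g & & & & \\
11 & $A_6+A_3$ & & & & i & -- & & & & \\
11 & $A_5+A_4$ & & & & & i & & & & \\ \hline
\end{tabular}
\caption{The cuts for $p\geq11$}\label{T3}
\end{table}

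Let $W'$ be a frame whose root lattice is the exceptional configuration $R'$ from which $R$ is cut. It has Artin invariant 1. If $R'=2A_{10}$, then $W'=R'$ by determinants. Otherwise $A_{p-1}$ splits off $W'$ over $\Z_p$ by Lemma \ref{Lem:ss}, hence over $\Z$. Its complement is glued from $S$ and $\langle p\det S\rangle$, uniquely up to sign, since $\det S=2$ or $6$. In both cases the pair $R\subset W'$ is unique up to isometry. The lattice $R$ is primitive, with complement
\[
K=\langle pa(p-a)\rangle\oplus\langle p\det S\rangle .
\]
The group $O(K)$ is generated by sign changes and, for equal entries, their interchange. These extend to isometries of $W'$ preserving $R$.

We claim that $R$ occurs if and only if one of the following holds:
\begin{enumerate}
\item[(t)] $R$ has a proper admissible overlattice;
\item[(g)] the genus of $K$ contains a second class;
\item[(i)] the discriminant form of $R$ has an isometry which is not induced by $O(R)$.
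\end{enumerate}
In each case we modify the gluing \cite[\S1.5]{Ni}. We pass to corresponding overlattices of $R$ and $K$, or replace $K$, or compose the gluing map with the isometry. The result $W$ has the discriminant form of $W'$, so it is a frame. The pair $R\subset W$ is not isometric to $R\subset W'$. By the proof of (b) and the uniqueness above, $W$ has root lattice $R$.

Conversely, let $R$ occur with frame $W$. Since $w_p(R)\leq w_p(W')\leq8$, the surface is not ordinary. As $\rho\geq20$, it is supersingular, and $p\nmid\det R$ forces Artin invariant 1. If (t) fails, then $R$ is primitive in $W$, and its complement lies in the genus of $K$. If (g) and (i) fail as well, then $W\cong W'$, which has too many roots. This proves the claim.

Table \ref{T3} records a condition which holds, or a dash if none does. The entries (t) are listed with non-trivial torsion in \cite[\S2.2]{Shi1}. For (g), write $K$ as a multiple of a primitive form $ux^2+u'y^2$. Then (g) holds exactly if $uu'$ is not an idoneal number. The entries (g) have $uu'=11,14,17,20,39,44$ or $126$, and these are not idoneal. Each entry (i) admits one of the following isometries:
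\begin{itemize}
\item multiplication by 5 on the discriminant group of $A_{11}$, or by 4 on that of $A_{14}$;
\item the interchange of the 2-parts alone in $A_9+A_1$, $E_7+A_5$ or $2A_5$, or of the 3-parts in $E_6+A_5$;
\item on $\Z/3\oplus\Z/9$ with orthogonal generators $x,y$, an isometry sending $y$ to $x+cy$ for suitable $c\equiv1$ mod 3;
\item on $\Z/4\oplus\Z/8$, the map $x\mapsto x+4y$, $y\mapsto2x+3y$;
\item a rotation of order 8 of the anisotropic plane $(\Z/7)^2$ of $2A_6$.
\end{itemize}

It remains to check the twelve dashes. They have $uu'=4,9,12,15,18,33,42,60,70,78$ or $210$. These are idoneal, so (g) fails. The only isotropic elements of prime order come from $A_7$, $A_8$ or $A_5+A_1$. They are represented by roots, so (t) fails. Each odd primary part of the discriminant form is cyclic or that of $2A_2$. The 2-part is that of $2A_1$, or of $A_5+A_1$, or it is $\Z/2\oplus\Z/4$ or $\Z/2\oplus\Z/8$. In the last two cases $\pm y$ are the only elements of the same order and norm as the generator $y$ from $A_3$ or $A_7$. Hence all isometries come from sign changes and permutations of the summands of $R$, and (i) fails. The dashes are the twelve lattices listed in (c). This proves Theorem \ref{Thm:large}.

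\end{document}
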